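\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{\partial^{\otimes 2}}
\newcommand{\lact}{\rightharpoonup}
\newcommand{\ract}{\leftharpoonup}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[On the double construction for ASI conformal bialgebras]
{On the double construction for antisymmetric infinitesimal conformal bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T10, 17A30, 17B62, 17B69}
\keywords{associative conformal algebra, Frobenius conformal algebra,
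matched pair, infinitesimal bialgebra}

\begin{abstract}
We give a short proof of the theorem of Hong and Bai that, on a free
$\CC[\pa]$-module of finite rank, antisymmetric infinitesimal conformal
bialgebras are equivalent to double constructions of Frobenius conformal
algebras and to the corresponding matched pairs. The associator of the double,
paired with a fourth element, changes sign when its four arguments are rotated.
Associativity therefore reduces to two identities, and these are the two
compatibility axioms of the bialgebra. The proof is self-contained and uses no
structure constants.
\end{abstract}

\maketitle

\section{Introduction}

Conformal algebras encode the singular part of operator product expansions
(\cite{K}). They are modules over $\CC[\pa]$ with a product that depends
polynomially on a parameter $\lambda$, and much of the theory of Lie and
associative algebras has been carried over to them. In particular, Liberati
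(\cite{L}) defined Lie conformal bialgebras and described them by conformal
Manin triples. For pseudoalgebra versions of Lie and infinitesimal bialgebras
see \cite{BL,LG}, and for recent work on the Lie conformal case see
\cite{XBH,YZ}.

For associative algebras, the role of Lie bialgebras is played by antisymmetric
infinitesimal (ASI) bialgebras, and that of Manin triples by double
constructions of Frobenius algebras. The equivalence of the two goes back to
Zhelyabin (\cite{Z}); see also Aguiar (\cite{A}) and the systematic account of
Bai (\cite[Section 2.2]{B}). Hong and Bai (\cite{HB}) introduced the conformal
versions of both notions. Their main theorem, \cite[Corollary 4.8]{HB}, concerns
an associative conformal algebra $A$, free of finite rank, with a coproduct that
makes the conformal dual $A^{*c}$ associative. It says that $A$ is an ASI
conformal bialgebra if and only if $A\oplus A^{*c}$ carries a double
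construction, if and only if $A$ and $A^{*c}$ form a matched pair under the dual
actions.

The proof in \cite{HB} follows the plan of \cite{B} and has three steps.
Invariance of the natural form is checked by expanding both sides
(\cite[Theorem 3.6]{HB}). The six compatibility relations of a matched pair are
then reduced to two, by writing them in structure polynomials and finding
changes of variables that match them (\cite[Theorem 3.7]{HB}). A second
calculation with structure polynomials matches these two with the bialgebra
axioms (\cite[Theorem 4.5]{HB}). In each of the last two steps one comparison is
written out and the rest are left as analogous. The later paper \cite{HB2}
reuses this argument, and we know of no other proof of the theorem.

Here we prove the same theorem without these calculations. The module
$D=A\oplus A^{*c}$ has exactly one $\lambda$-product that extends the two given
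ones and makes the natural form invariant, and we compare each of the three
conditions with the associativity of this product:
\[
\begin{array}{ccccc}
\text{double construction}&\Longleftrightarrow&D\text{ is associative}
 &\Longleftrightarrow&\text{matched pair}\\[3pt]
&&\Updownarrow&&\\[3pt]
&&\begin{array}{c}\br{ab,fg}=\br{bf,ga}\\ \br{af,bg}=\br{fb,ga}\end{array}
 &\Longleftrightarrow&\text{ASI conformal bialgebra.}
\end{array}
\]
In the diagram $a,b\in A$ and $f,g\in A^{*c}$. The parameters are absent because
we attach a numerical value of $\lambda$ to each element, after which one
computes as in an ordinary algebra. The vertical equivalence holds because
$\br{(xy)z-x(yz),w}$ changes sign when $x,y,z,w$ are rotated, and there are only
two ways to place two elements of $A$ and two of $A^{*c}$ on a circle. Each of
the two resulting identities is a bialgebra axiom evaluated on $f\ot g$.

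Both ingredients have a history. The rotational symmetry expresses the fact that
the associative operad is cyclic in the sense of Getzler and Kapranov
(\cite{GK}). Reading bialgebra axioms as components of a single equation on
$A\oplus A^*$ is the idea of the big bracket for Lie bialgebras (\cite{KS}), and
it also underlies pre-Calabi--Yau algebras (\cite{IKV}), whose relation to
balanced infinitesimal bialgebras is studied by Quesney (\cite{Q}). Attaching
values of $\lambda$ to elements is a variant of the usual passage to the
coefficient algebra (\cite{K}), with exponentials in place of powers of the
variable. Our contribution is to combine them into a direct proof of the
conformal theorem. No result of these works, or of \cite{HB}, is assumed.

Section 2 contains the definitions concerning conformal algebras, their duals
and matched pairs. In Section 3 we reduce double constructions and matched pairs
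to the two identities above. In Section 4 we identify these with the axioms of
an ASI conformal bialgebra and obtain the theorem as Corollary~\ref{cor:main}.

Vector spaces and tensor products are taken over $\CC$. We write $I$ for an
identity map, $\tau$ for the flip $x\ot y\mapsto y\ot x$, and $\dd$ for
$\pa\ot I+I\ot\pa$. As usual, a subscript containing $\pa$ or $\dd$ is
substituted last: one computes with an indeterminate in its place and then lets
the operator act on the coefficients of the result. Statements of \cite{HB} are
numbered as in the arXiv version.

\section{Preliminaries on conformal algebras and matched pairs}

This section fixes the terminology, which agrees with that of \cite{K,H,HB}.

\begin{defi}
Let $U,V,W$ be $\CC[\pa]$-modules. A bilinear map $U\times V\to W[\lambda]$,
$(x,y)\mapsto x_\lambda y$, is {\bf sesquilinear} if
$(\pa x)_\lambda y=-\lambda\,x_\lambda y$ and
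$x_\lambda(\pa y)=(\pa+\lambda)\,x_\lambda y$. A {\bf $\lambda$-product} on $A$
is a sesquilinear map $A\times A\to A[\lambda]$. It makes $A$ an
{\bf associative conformal algebra} if
\begin{equation}\label{eq:ass}
(x_\lambda y)_{\lambda+\mu}z=x_\lambda(y_\mu z),\qquad\forall\ x,y,z\in A.
\end{equation}
The multiplication operators are $L_A(a)_\lambda b=a_\lambda b$ and
$R_A(a)_\lambda b=b_{-\lambda-\pa}a$.
\end{defi}

The {\bf conformal dual} $A^{*c}$ consists of the linear maps
$f\colon A\to\CC[\lambda]$, $a\mapsto f_\lambda(a)$, such that
$f_\lambda(\pa a)=\lambda f_\lambda(a)$. It is a $\CC[\pa]$-module by
$(\pa f)_\lambda=-\lambda f_\lambda$. The {\bf natural form} on $A\oplus A^{*c}$
is
\begin{equation}\label{eq:form}
\br{a+f,b+g}_\lambda=f_\lambda(b)+g_{-\lambda}(a),
\qquad a,b\in A,\ f,g\in A^{*c}.
\end{equation}
It vanishes on each summand and satisfies
\begin{equation}\label{eq:sym}
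\br{x,y}_\lambda=\br{y,x}_{-\lambda},\qquad
\br{x,\pa y}_\lambda=\lambda\br{x,y}_\lambda=-\br{\pa x,y}_\lambda .
\end{equation}

Suppose that $A$ is free of finite rank. Then the natural form is
{\bf non-degenerate}: the map $x\mapsto\br{x,\cdot}_\lambda$ identifies
$A\oplus A^{*c}$ with its conformal dual, and $A$ with $(A^{*c})^{*c}$. Indeed,
by taking direct sums it suffices to see this for $A=\CC[\pa]e$, where
$A^{*c}=\CC[\pa]e^*$ and $\br{p(\pa)e^*,q(\pa)e}_\lambda=p(-\lambda)q(\lambda)$.
Thus $A$ and $A^{*c}$ play symmetric roles. A $\lambda$-product on $A$ gives two
sesquilinear maps $A\times A^{*c}\to A^{*c}[\lambda]$, the {\bf dual actions}
\begin{equation}\label{eq:dual}
(L_A^*(a)_\lambda f)_\mu(b)=f_{\mu-\lambda}(L_A(a)_\lambda b),\qquad
(R_A^*(a)_\lambda f)_\mu(b)=f_{\mu-\lambda}(R_A(a)_\lambda b).
\end{equation}
In the same way a $\lambda$-product on $A^{*c}$ gives dual actions on
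$(A^{*c})^{*c}=A$.

\begin{defi}\label{def:mp}
Let $A,B$ be associative conformal algebras, and let
$l_A,r_A\colon A\times B\to B[\lambda]$ and
$l_B,r_B\colon B\times A\to A[\lambda]$ be sesquilinear. For $a\in A$ and
$f\in B$ write
\begin{align*}
a\lact_\lambda f&=l_A(a)_\lambda f,& f\ract_\lambda a&=r_A(a)_{-\lambda-\pa}f,\\
f\lact_\lambda a&=l_B(f)_\lambda a,& a\ract_\lambda f&=r_B(f)_{-\lambda-\pa}a.
\end{align*}
Then $(A,B,l_A,r_A,l_B,r_B)$ is a {\bf matched pair} if the bimodule axioms
\begin{equation}\label{eq:bim}
\begin{aligned}
(a_\lambda b)\lact_{\lambda+\mu}f&=a\lact_\lambda(b\lact_\mu f),\\
(a\lact_\lambda f)\ract_{\lambda+\mu}b&=a\lact_\lambda(f\ract_\mu b),\\
(f\ract_\lambda a)\ract_{\lambda+\mu}b&=f\ract_\lambda(a_\mu b)
\end{aligned}
\end{equation}
and the compatibility relations
\begin{equation}\label{eq:mp}
\begin{aligned}
(a_\lambda b)\ract_{\lambda+\mu}f
 &=a_\lambda(b\ract_\mu f)+a\ract_\lambda(b\lact_\mu f),\\
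(a\ract_\lambda f)_{\lambda+\mu}b+(a\lact_\lambda f)\lact_{\lambda+\mu}b
 &=a_\lambda(f\lact_\mu b)+a\ract_\lambda(f\ract_\mu b),\\
(f\lact_\lambda a)_{\lambda+\mu}b+(f\ract_\lambda a)\lact_{\lambda+\mu}b
 &=f\lact_\lambda(a_\mu b)
\end{aligned}
\end{equation}
hold for all $a,b\in A$ and $f\in B$, and also hold with $A$ and $B$ exchanged.
\end{defi}

These axioms were designed to make the following statement true
(\cite[Proposition 4.4]{H}).

\begin{pro}\label{pro:mp}
Extend the $\lambda$-products of $A$ and $B$ to $A\oplus B$ by
\begin{equation}\label{eq:prod}
a_\lambda f=a\ract_\lambda f+a\lact_\lambda f,\qquad
f_\lambda a=f\lact_\lambda a+f\ract_\lambda a .
\end{equation}
This $\lambda$-product is associative if and only if $(A,B,l_A,r_A,l_B,r_B)$ is
a matched pair.
\end{pro}

\begin{proof}
For the triples $(a,b,f)$, $(a,f,b)$, $(f,a,b)$, the $B$-components of
\eqref{eq:ass} are the three lines of \eqref{eq:bim}, and the $A$-components are
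the three lines of \eqref{eq:mp}. Exchanging $A$ and $B$ gives the other mixed
triples. Within one summand \eqref{eq:ass} holds by hypothesis.
\end{proof}

\section{Double constructions of Frobenius conformal algebras}

We show that double constructions and matched pairs are governed by the same two
identities. In this section $A$ is an associative conformal algebra that is free
of finite rank over $\CC[\pa]$, the module $B=A^{*c}$ carries an associative
$\lambda$-product, and $D=A\oplus B$. The letters $a,b$ denote elements of $A$,
the letters $f,g,h$ elements of $B$, and $x,y,z,w$ elements of $D$.

\begin{defi}
A $\lambda$-product on $D$ is {\bf invariant} if
\begin{equation}\label{eq:inv}
\br{x_\lambda y,z}_\mu=\br{x,y_{\mu-\pa}z}_\lambda,\qquad\forall\ x,y,z\in D.
\end{equation}
A {\bf double construction of Frobenius conformal algebra} associated to $A$ and
$B$ is an associative invariant $\lambda$-product on $D$ that extends the
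$\lambda$-products of $A$ and $B$.
\end{defi}

By a {\bf weighted element} we mean an element $x\in D$ together with a number
$|x|\in\CC$, its weight. The weight is a freely chosen label. Given any
$\lambda$-product on $D$, we put
\[
xy=x_{|x|}\,y,\qquad |xy|=|x|+|y|,\qquad
\br{x,y}=\br{x,y}_{|x|}\quad\text{if }|x|+|y|=0 .
\]
\emph{In a bracket without a subscript, the weights of the letters always add up
to zero, and identities between such brackets are meant for all such weights.}
For fixed weights both operations are bilinear, and $\br{x,y}=\br{y,x}$ by
\eqref{eq:sym}.

\begin{lem}\label{lem:wt}
A $\lambda$-product on $D$ is invariant if and only if $\br{xy,z}=\br{x,yz}$
identically, that is, if and only if $\br{xy,z}$ is unchanged by rotations of
$(x,y,z)$. It is associative if and only if $\br{(xy)z-x(yz),w}=0$ identically.
\end{lem}

\begin{proof}
If $x,y,z$ have weights $s,t,u$, the two identities read
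\[
\br{x_sy,z}_{s+t}=\br{x,y_tz}_s,\qquad
\br{(x_sy)_{s+t}z-x_s(y_tz),w}_{s+t+u}=0 .
\]
Here $s,t$ are arbitrary in the first and $s,t,u$ in the second, so both are
polynomial identities. By \eqref{eq:sym}, the first is \eqref{eq:inv} with
$\lambda=s$ and $\mu=s+t$. By non-degeneracy, the second is equivalent to
\eqref{eq:ass}. Finally, $\br{x,yz}=\br{yz,x}$.
\end{proof}

\begin{pro}\label{pro:inv}
Exactly one invariant $\lambda$-product on $D$ extends those of $A$ and $B$. It
is given by \eqref{eq:prod} with
$(l_A,r_A,l_B,r_B)=(R_A^*,L_A^*,R_B^*,L_B^*)$.
\end{pro}

\begin{proof}
For any extension, $\br{xy,z}=0$ when $x,y,z$ lie in one summand. Every other
triple in $A\cup B$ is a rotation of some $(a,b,f)$ or $(f,g,a)$. By
Lemma~\ref{lem:wt}, invariance therefore amounts to
\begin{equation}\label{eq:mixed}
\br{af,b}=\br{f,ba},\qquad \br{fa,b}=\br{f,ab},
\end{equation}
together with the same identities with $A$ and $B$ exchanged. Let $|a|=s$ and
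$|f|=u$, so that $|b|=-s-u$. By \eqref{eq:sym} and \eqref{eq:dual},
\begin{equation}\label{eq:transp}
\begin{aligned}
\br{f,ba}&=f_u(R_A(a)_sb)=\br{R_A^*(a)_sf,b}_{s+u},\\
\br{f,ab}&=f_u(L_A(a)_sb)=\br{L_A^*(a)_{-u-\pa}f,b}_{s+u}.
\end{aligned}
\end{equation}
Since $s,u,b$ are arbitrary, \eqref{eq:mixed} says precisely that the
$B$-components of $a_\lambda f$ and $f_\lambda a$ are $R_A^*(a)_\lambda f$ and
$L_A^*(a)_{-\lambda-\pa}f$. With $A$ and $B$ exchanged, it says that the
$A$-components of $f_\lambda a$ and $a_\lambda f$ are $R_B^*(f)_\lambda a$ and
$L_B^*(f)_{-\lambda-\pa}a$.
\end{proof}

From now on $D$ carries this $\lambda$-product. Whether or not it is
associative, it satisfies
\begin{equation}\label{eq:cyc}
\br{xy,z}=\br{x,yz}=\br{y,zx}.
\end{equation}

\begin{thm}\label{thm:double}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is a double construction associated to $A$ and $B$.
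\item[(b)] $(A,B,R_A^*,L_A^*,R_B^*,L_B^*)$ is a matched pair.
\item[(c)] For all weighted $a,b\in A$ and $f,g\in B$ of total weight zero,
\begin{align}
\br{ab,fg}&=\br{bf,ga},\label{eq:I}\\
\br{af,bg}&=\br{fb,ga}.\label{eq:II}
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions~\ref{pro:inv} and \ref{pro:mp}, each of (a) and (b) says that
$D$ is associative. By Lemma~\ref{lem:wt} and \eqref{eq:cyc}, this means the
vanishing of
\[
\Phi(x,y,z,w):=\br{(xy)z-x(yz),w}=\br{xy,zw}-\br{yz,wx}.
\]
As the bracket is symmetric,
\[
\Phi(y,z,w,x)=\br{yz,wx}-\br{zw,xy}=-\Phi(x,y,z,w).
\]
By multilinearity we may take each argument in $A$ or in $B$. If three arguments
lie in the same summand, rotate them into the first three places. Then $\Phi=0$,
because that summand is associative. Otherwise a rotation brings the arguments
to the form $(a,b,f,g)$ or $(a,f,b,g)$, where the equation $\Phi=0$ is
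\eqref{eq:I} or \eqref{eq:II} respectively.
\end{proof}

\begin{rmk}
The six compatibility relations of the matched pair correspond to the four
rotations of the word $AABB$ and the two rotations of $ABAB$. This explains why
they fall into one class of four equivalent relations and one class of two, as
found in the proof of \cite[Theorem 3.7]{HB}. The bimodule axioms come from
rotations of $AAAB$ and $BBBA$, so they needed no separate verification.
\end{rmk}

\section{Antisymmetric infinitesimal conformal bialgebras}

It remains to express \eqref{eq:I} and \eqref{eq:II} through a coproduct. Let
$\pa$ act on $A\ot A$ by $\dd$.

\begin{defi}[{\cite[Definition 4.6]{HB}}]
An {\bf ASI conformal bialgebra} is an associative conformal algebra $A$ with a
$\CC[\pa]$-module homomorphism $\Delta\colon A\to A\ot A$ that is coassociative,
meaning $(\Delta\ot I)\Delta=(I\ot\Delta)\Delta$, and satisfies, for all
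$a,b\in A$,
\begin{gather}
\Delta(a_\lambda b)-(I\ot L_A(a)_\lambda)\Delta(b)
 -(R_A(b)_{-\lambda-\dd}\ot I)\Delta(a)=0,\label{eq:der}\\
\begin{aligned}
&\bigl(L_A(b)_{-\lambda-\dd}\ot I-I\ot R_A(b)_{-\lambda-\dd}\bigr)\Delta(a)\\
&\qquad\qquad+\tau\bigl(L_A(a)_\lambda\ot I-I\ot R_A(a)_\lambda\bigr)\Delta(b)=0.
\end{aligned}\label{eq:anti}
\end{gather}
\end{defi}

If $A$ is free of finite rank and $\Delta\colon A\to A\ot A$ is any
$\CC[\pa]$-module homomorphism, the $\lambda$-product on $A^{*c}$
{\bf obtained from $\Delta$} is
\begin{equation}\label{eq:dualprod}
(f_\lambda g)_\mu(a)=(f_\lambda\ot g_{\mu-\lambda})\Delta(a).
\end{equation}

\begin{thm}\label{thm:bialg}
In the setting of Section 3, suppose that the $\lambda$-product of $B$ is
obtained from $\Delta$. Then $\Delta$ is coassociative, \eqref{eq:der} is
equivalent to \eqref{eq:I}, and \eqref{eq:anti} is equivalent to \eqref{eq:II}.
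\end{thm}

\begin{proof}
A weighted element $f\in B$ gives a linear functional $\bar f=f_{|f|}$ on $A$.
By non-degeneracy these functionals separate the points of $A$, so their tensor
products separate the points of $A\ot A$ and of $A\ot A\ot A$. Equation
\eqref{eq:dualprod} says that
\begin{equation}\label{eq:r1}
(\bar f\ot\bar g)\circ\Delta=\overline{fg},\qquad\text{that is,}\qquad
(\bar f\ot\bar g)\Delta(a)=\br{fg,a}.
\end{equation}
Hence composing $\bar f\ot\bar g\ot\bar h$ with $(\Delta\ot I)\Delta$ and with
$(I\ot\Delta)\Delta$ gives $\overline{(fg)h}$ and $\overline{f(gh)}$. These
agree because $B$ is associative, so $\Delta$ is coassociative.

Write $x'$ for the $B$-component of a weighted element $x$, with the same weight
as $x$. By \eqref{eq:mixed} and \eqref{eq:transp},
\begin{equation}\label{eq:r2}
\bar f\circ L_A(a)_{|a|}=\overline{(fa)'},\qquad
\bar f\circ R_A(a)_{|a|}=\overline{(af)'},
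\end{equation}
and the definition \eqref{eq:form} of the form reads
\begin{equation}\label{eq:r3}
\br{x,y}=\br{x',y}+\br{y',x}.
\end{equation}

Give $a,f,g$ arbitrary weights and put $|b|=-|a|-|f|-|g|$. Set $\lambda=|a|$ in
the left sides of \eqref{eq:der} and \eqref{eq:anti}, and apply
$\bar f\ot\bar g$. This functional turns $\dd$ into $|f|+|g|$, and hence the
subscript $-\lambda-\dd$ into $|b|$. In each of the next two displays, the first
line comes from \eqref{eq:r2} and \eqref{eq:r1}, the second from \eqref{eq:cyc},
and the third from \eqref{eq:r3}. The left side of \eqref{eq:der} gives
\begin{align*}
&\br{fg,ab}-\br{f(ga)',b}-\br{(bf)'g,a}\\
&\qquad=\br{ab,fg}-\br{(ga)',bf}-\br{(bf)',ga}\\
&\qquad=\br{ab,fg}-\br{bf,ga}.
\end{align*}
Since $(\bar f\ot\bar g)\circ\tau=\bar g\ot\bar f$, the left side of
\eqref{eq:anti} gives
\begin{align*}
&\br{(fb)'g,a}-\br{f(bg)',a}+\br{(ga)'f,b}-\br{g(af)',b}\\
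&\qquad=\br{(fb)',ga}-\br{(bg)',af}+\br{(ga)',fb}-\br{(af)',bg}\\
&\qquad=\br{fb,ga}-\br{af,bg}.
\end{align*}
The functionals $\bar f\ot\bar g$ separate points and the value $|a|$ of
$\lambda$ is arbitrary, so both equivalences follow.
\end{proof}

Theorems~\ref{thm:double} and \ref{thm:bialg} now give the theorem of Hong and
Bai.

\begin{cor}[{\cite[Corollary 4.8]{HB}}]\label{cor:main}
Let $A$ be an associative conformal algebra that is free of finite rank over
$\CC[\pa]$. Let $\Delta\colon A\to A\ot A$ be a $\CC[\pa]$-module homomorphism
such that the $\lambda$-product \eqref{eq:dualprod} on $A^{*c}$ is associative.
The following are equivalent.
\begin{enumerate}
\item[(1)] With the coproduct $\Delta$, the algebra $A$ is an ASI conformal
bialgebra.
\item[(2)] The algebras $A$ and $A^{*c}$ admit a double construction of
Frobenius conformal algebra.
\item[(3)] $(A,A^{*c},R_A^*,L_A^*,R_{A^{*c}}^*,L_{A^{*c}}^*)$ is a matched pair.
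\end{enumerate}
\end{cor}

\begin{proof}
Each condition is equivalent to the pair of identities \eqref{eq:I} and
\eqref{eq:II}: the first by Theorem~\ref{thm:bialg}, the other two by
Theorem~\ref{thm:double}.
\end{proof}

We close by illustrating the weights on an example from \cite[Section 4]{HB}.

\begin{ex}
Let $A$ be free on $e_1,e_2$ and let $p$ be a polynomial. Put
${e_1}_\lambda e_1=p(\lambda+\pa)e_2$, let the other products of generators be
zero, and put $\Delta(e_i)=e_i\ot e_2$. In terms of the dual basis, the product
of $D$ satisfies
\[
{e_2^*}_\lambda e_2^*=e_2^*,\qquad
{e_1}_\lambda e_2^*=p(-\lambda)e_1^*,\qquad
{e_2^*}_\lambda e_1=e_1+p(-\pa)e_1^* .
\]
Take $a,b$ to be $e_1$ with weights $s,t$, and $f,g$ to be $e_2^*$ with weights
$u$ and $-s-t-u$. Both sides of \eqref{eq:I} equal $p(-t)$, while \eqref{eq:II}
reads $0=p(t+u)+p(-t-u)$. This is the condition, found in \cite{HB}, that $p$ be
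odd.
\end{ex}

\begin{thebibliography}{99}

\bibitem{A} M. Aguiar, On the associative analog of Lie bialgebras,
J. Algebra {\bf 244} (2001), 492--532.

\bibitem{B} C. Bai, Double constructions of Frobenius algebras, Connes cocycles
and their duality, J. Noncommut. Geom. {\bf 4} (2010), 475--530.

\bibitem{BL} C. Boyallian, J. Liberati, On pseudo-bialgebras, arXiv:1111.2559.

\bibitem{GK} E. Getzler, M. Kapranov, Cyclic operads and cyclic homology, in
Geometry, Topology, and Physics for Raoul Bott, International Press, 1995,
167--201.

\bibitem{H} Y. Hong, Extending structures for associative conformal algebras,
Linear Multilinear Algebra {\bf 67} (2019), 196--212.

\bibitem{HB} Y. Hong, C. Bai, On antisymmetric infinitesimal conformal
bialgebras, arXiv:2107.03210.

\bibitem{HB2} Y. Hong, C. Bai, On Poisson conformal bialgebras,
arXiv:2409.01619.

\bibitem{IKV} N. Iyudu, M. Kontsevich, Y. Vlassopoulos, Pre-Calabi-Yau algebras
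and double Poisson brackets, arXiv:1906.07134.

\bibitem{K} V. Kac, Vertex algebras for beginners, 2nd edition,
Amer. Math. Soc., Providence, RI, 1998.

\bibitem{KS} Y. Kosmann-Schwarzbach, Jacobian quasi-bialgebras and quasi-Poisson
Lie groups, Contemp. Math. {\bf 132} (1992), 459--489.

\bibitem{L} J. Liberati, On conformal bialgebras, J. Algebra {\bf 319} (2008),
2295--2318.

\bibitem{LG} L. Liu, Z. Guo, An associative analogy of Lie $H$-pseudobialgebra,
arXiv:2007.07251.

\bibitem{Q} A. Quesney, Balanced infinitesimal bialgebras, double Poisson gebras
and pre-Calabi-Yau algebras, arXiv:2312.14893.

\bibitem{XBH} Z. Xu, C. Bai, Y. Hong, Factorizable Lie conformal bialgebras,
quadratic Rota-Baxter Lie conformal algebras and some induced structures,
arXiv:2609.28011.

\bibitem{YZ} L. Yuan, J. Zhao, Compatible Lie conformal bialgebras,
arXiv:2606.22941.

\bibitem{Z} V. Zhelyabin, Jordan bialgebras and their connection with Lie
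bialgebras, Algebra Logic {\bf 36} (1997), 1--15.

\end{thebibliography}

\end{document}
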